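# The Quantum Limit for Locating $K$ Incoherent Point Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the best accuracy with which any quantum measurement on $n$ photons can locate $K$ incoherent point sources. No minimum separation is assumed and the centroid is unknown. For unknown brightnesses, the minimax error has order $n^{-1/(2K)}$. For equal brightnesses it has order $n^{-1/(K+1)}$ for every $K\ge3$, so the rate $n^{-1/2}$ of two equal sources is an exception. With a Gaussian point-spread function, direct imaging attains only $n^{-1/(4K-2)}$ and $n^{-1/(2K)}$. The quantum rates hold in every dimension, for Gaussian point-spread functions and all finite apertures. They are attained by $K+1$ rounds of single-mode projections, and no nonadaptive single-photon measurement attains them. The upper bounds follow from one identity for the node polynomials of two configurations. The lower bounds move the sources while controlling their moments. For an even number $K\ge4$ of equal sources, the least favorable configurations that we construct have two scales.

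## I. Introduction

Tsang, Nair and Lu [1] showed that the separation of two equally bright incoherent sources can be measured with an accuracy that does not deteriorate below the diffraction limit. Their result started the study of passive super-resolution by spatial-mode sorting [2], [3]. Scenes in astronomy and fluorescence microscopy usually contain more than two sources. This paper answers two questions about such scenes.

- *The best accuracy over all measurements.* Sources at $x_1,\dots,x_K$ with relative brightnesses $w_j$ put each photon in the state
$$\rho_G=\sum_{j=1}^Kw_j|\psi_{x_j}\rangle\langle\psi_{x_j}|,\qquad G=\sum_{j=1}^Kw_j\delta_{x_j}, \tag{1}$$
where $\psi_x$ is the amplitude point-spread function centered at $x$. How accurately can $G$ be recovered from $\rho_G^{\otimes n}$?
- *The resources needed to attain it.* Is a joint measurement of many photons required? If not, can the measurement be fixed in advance?

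Quantum limits for several sources have mainly been described by the quantum Fisher information. To our knowledge, the order of the attainable error was not known for any $K\ge3$. There are two obstacles.

- *The information degenerates.* As sources on a line merge, the information matrix of their locations retains rank at most two [5]. The Cramér–Rao bound then diverges although the error is bounded. Sources may also merge at several different scales.
- *The right measurement depends on the scene.* The informative modes are those that receive almost no light, and they are determined by the unknown locations.

Our method comes from Wen, Lu, Jiang and Chui [4], who treat coherent sources in classical Gaussian noise. They compare two configurations through one finite identity between moments and node polynomials. It gives a global inverse bound, while paths that fix low-order moments give the matching lower bound. We carry this approach over to the states (1).

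**Main contributions.**

1. We determine the minimax rate over all quantum measurements for every $K$, with unknown and with equal brightnesses (Theorem 1). Single-photon measurements with $K$ feedback steps attain it.
2. For a cluster with one scale $\varepsilon$, we determine the risk jointly in $\varepsilon$ and $n$ (Theorem 2).
3. We show that every nonadaptive single-photon measurement loses a power of $n$ (Theorem 3).
4. We extend Theorems 1 and 2 to thermal light (Proposition 3).

**Organization.** Section II sets up the problem, Section III states the results, and Section IV discusses related work. Section V proves Theorems 1 and 2 from the key lemmas. Section VI treats thermal light, and Section VII lists open questions. The remaining proofs are in the appendices.

**Notation.** Positive constants $c,C$, including those implicit in $\asymp$ and $O(\cdot)$, depend only on $K$, the dimension $d$, and $\psi$. For a polynomial, $\|p\|$ is the Euclidean norm of its coefficients. For a measure $\Lambda$, we write $\Lambda f=\int f\,d\Lambda$.

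| Symbol | Meaning |
|---|---|
| $\mathcal G_K$, $\mathcal U_K$ | scenes with unknown and with equal brightnesses |
| $W_p$ | Wasserstein distance of order $p$ |
| $\Vert f\Vert_G$ | norm of $f$ in $L^2(G)$ |
| $f_e(x)$ | amplitude of a source at $x$ in the mode $e$ |
| $\Delta$, $\Delta_{\mathcal V}$ | amplitude distances, defined in (3) |
| $q$, $s$ | number of identifying moments, and $\lceil q/2\rceil$ |

## II. Problem Formulation

### A. Observation Model

Fix $K\ge2$ and $d\ge1$. Let $\psi$ be a known unit vector of $\mathcal H=L^2(\mathbb R^d)$, and put $\psi_x=\psi(\cdot-x)$. The sources lie in the closed unit ball $\Omega$, which only fixes the unit of length. As in [1], the observer receives $n$ photons in the state $\rho_G^{\otimes n}$.

A *procedure* is a positive operator-valued measure (POVM) on $\mathcal H^{\otimes n}$, with a standard Borel outcome space, followed by an estimator $\widehat G$. This includes adaptive and entangled measurements. A procedure is *nonadaptive* if each photon is measured separately by a POVM chosen before the experiment. These POVMs may differ between photons, depend on $n$, and be random.

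### B. Source Classes and Minimax Risk

Let $\mathcal G_K$ be the set of probability measures on $\Omega$ with at most $K$ atoms. Let $\mathcal U_K$ consist of the measures $K^{-1}\sum_{j\le K}\delta_{x_j}$, with repeated locations allowed.

**Definition 1 (Quantum minimax risk).** For $\mathcal X\in\{\mathcal G_K,\mathcal U_K\}$, put
$$R_n(\mathcal X)=\inf\,\sup_{G\in\mathcal X}\mathbb E_G\,W_1(\widehat G,G),$$
where the infimum is over all procedures. Restricting it to nonadaptive procedures defines $R_n^{\rm na}(\mathcal X)$.

On $\mathcal U_K$, the distances $W_1$ and $W_\infty$ are the average and the largest location error under the best labeling.

### C. Response Condition

**Assumption 1.** The unitary Fourier transform of $\psi$ satisfies $\int e^{a|\xi|}|\widehat\psi(\xi)|^2d\xi<\infty$ for every $a>0$.

This is assumed throughout. It covers Gaussian functions and every finite aperture, including the Airy pattern, with arbitrary known aberrations.

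For $e\in\mathcal H$, the function $f_e(x)=\langle\psi_x,e\rangle$ then extends to the entire function
$$f_e(z)=\int\overline{\widehat\psi(\xi)}\,\widehat e(\xi)\,e^{i\xi\cdot z}\,d\xi. \tag{2}$$
On each fixed bounded set it is at most $C\|e\|$ in modulus.

### D. Amplitude Distance

A photon is found in a unit mode $e$ with probability $\langle e,\rho_Ge\rangle=\|f_e\|_G^2$. For a subspace $\mathcal V\subset\mathcal H$, define
$$\Delta_{\mathcal V}(G,G')=\sup_{e\in\mathcal V,\ \|e\|\le1}\bigl|\,\|f_e\|_G-\|f_e\|_{G'}\bigr|,\qquad \Delta=\Delta_{\mathcal H}. \tag{3}$$

We use standard facts about the fidelity $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$ [21, Section 9.2]. It is multiplicative under tensor products. The Bhattacharyya coefficient of the outcome laws of any measurement is at least $F$. In finite dimension, equality holds for some orthonormal basis. The supports of $\rho_G$ and $\rho_{G'}$ span at most $2K$ dimensions, so
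$$\Delta(G,G')^2\le2\{1-F(\rho_G,\rho_{G'})\}\le2K\,\Delta(G,G')^2. \tag{4}$$

## III. Main Results

### A. Arbitrary Configurations

The receiver uses a finite-dimensional space $\mathcal V$ of modes, supplied by Lemma 1, that depends only on $K$ and $\psi$. Put $Q=(K+1)(\dim\mathcal V)^2$ and $\mathcal V_1=\mathcal V$. Round $k=1,\dots,K+1$ has three steps.

1. Choose an orthonormal basis $(\phi_a)$ of $\mathcal V_k$. The *probes* are the modes $\phi_a$ and, for $a<b$, the modes $(\phi_a+\phi_b)/\sqrt2$ and $(\phi_a+i\phi_b)/\sqrt2$.
2. For each probe $e$, test $\lfloor n/Q\rfloor$ new photons for occupation of $e$. Let $\widehat p_e$ be the observed frequency.
3. Let $\widehat A_k$ be the Hermitian operator on $\mathcal V_k$ with $\langle e,\widehat A_ke\rangle=\widehat p_e$ for these probes. Let $v_k$ be a unit eigenvector for its largest eigenvalue, and set $\mathcal V_{k+1}=\mathcal V_k\cap v_k^\perp$.

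For a compact class $\mathcal X\subset\mathcal G_K$, the estimator is
$$\widehat G\in\arg\min_{G'\in\mathcal X}\ \max_e\Bigl|\sqrt{\widehat p_e}-\|f_e\|_{G'}\Bigr|, \tag{5}$$
with the maximum over the probes of all rounds. All choices can be made measurably [22]. For $n<Q$, output any element of $\mathcal X$.

**Theorem 1 (Quantum minimax rates).** *For every $K\ge2$ and $n\ge1$,*
$$R_n(\mathcal G_K)\asymp n^{-1/(2K)},\qquad R_n(\mathcal U_K)\asymp\begin{cases}n^{-1/2},&K=2,\\ n^{-1/(K+1)},&K\ge3.\end{cases}$$
*The estimator (5) attains these orders. It does so even for the larger losses $W_K$ on $\mathcal G_K$ and $W_\infty$ on $\mathcal U_K$.*

*Proof.* See Section V-D. ∎

We write these rates as $n^{-1/(2\kappa)}$. Thus $\kappa=K$ for $\mathcal G_K$, $\kappa=1$ for $\mathcal U_2$, and $\kappa=(K+1)/2$ for $\mathcal U_K$ with $K\ge3$.

#### 1) Implications

- *The size of the quantum advantage.* The table gives the order of the number of photons needed for accuracy $\ell$. The direct-imaging entries are for a Gaussian $\psi$ [12]–[15].

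| Brightnesses | Direct imaging | Best quantum measurement |
|---|---|---|
| unknown | $\ell^{-(4K-2)}$ | $\ell^{-2K}$ |
| equal, $K\ge3$ | $\ell^{-2K}$ | $\ell^{-(K+1)}$ |
| equal, $K=2$ | $\ell^{-4}$ | $\ell^{-2}$ |

- *Two equal sources are special.* Among these classes, only $\mathcal U_2$ has the rate $n^{-1/2}$ of an isolated source.
- *Joint measurements gain at most a constant factor.* The receiver needs no quantum memory.

#### 2) Comparisons With Prior Works

- The rate for $\mathcal U_2$ is the one expected from [1]. Tsang [6] proved the minimax statement for the separation when the centroid is known. Řeháček et al. [7] found that the information on a small separation vanishes for unequal, unknown brightnesses. Theorem 1 gives the resulting rate $n^{-1/4}$.
- Bisketzi, Branford and Datta [5] and Fiderer et al. [10] compute quantum Fisher information matrices for several sources. These bound unbiased estimators at a given configuration. Theorem 1 covers biased estimators and is uniform through all collisions.
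- Zhou and Jiang [8] and Tsang [9] found the quantum variance scale $\varepsilon^{2\lfloor j/2\rfloor}/n$ for the $j$th moment of an object of size $\varepsilon$. This predicts the exponents of Theorem 2 below. It does not control clusters inside clusters. For $\mathcal U_K$ with even $K\ge4$ it would suggest the rate $n^{-1/K}$, which Theorem 1 rules out.

### B. Effect of the Separation

For $0<\varepsilon\le1/4$, let $\mathcal X_\varepsilon$ consist of the measures $\sum_{j\le K}w_j\delta_{\varepsilon u_j}$ in $\mathcal X$ with
$$|u_j|\le1,\qquad |u_i-u_j|\ge\frac1{2K}\quad(i\ne j),\qquad w_j\ge\frac1{2K}.$$
Let $d_\infty$ be the largest location error under the best labeling. Put $q=2K-1$ for $\mathcal X=\mathcal G_K$ and $q=K$ for $\mathcal X=\mathcal U_K$, and let $s=\lceil q/2\rceil$.

**Theorem 2 (Risk for a cluster with one scale).** *Uniformly in $n$ and $\varepsilon$, with the infimum over all procedures,*
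$$\inf\,\sup_{G\in\mathcal X_\varepsilon}\mathbb E_G\,d_\infty(\widehat G,G)^2\asymp\min\Bigl\{\varepsilon^2,\ \frac1{n\,\varepsilon^{2s-2}}\Bigr\}.$$
*The estimator (5) over $\mathcal X_\varepsilon$ attains this order.*

*Proof.* See Section V-D. ∎

At a single scale, $2s-1$ and $2s$ equal sources are therefore equally hard to locate. This parity effect is absent from Theorem 1. For even $K\ge4$, a harder scene has $K-1$ sources within distance $\ell$ and one further source at distance $\sqrt\ell$.

### C. Nonadaptive Measurements

**Theorem 3 (Feedback is necessary).** *Let $\beta=1/2$ for $\mathcal U_K$ with even $K\ge4$, and let $\beta=1$ for the other classes. Then*
$$R_n^{\rm na}(\mathcal X)\ge c\,n^{-1/(2\kappa+\beta)}.$$

*Proof.* See Appendix D. ∎

For example, no nonadaptive receiver locates two equal sources with unknown centroid at a rate better than $n^{-1/3}$. This agrees with the linear decay of the Fisher information found in [18] for point-spread functions with zeros.

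## IV. Related Works

Direct imaging of (1) is a finite mixture problem. Heinrich and Kahn [12] determined its minimax rate, and Wu and Yang [13] proved a moment comparison by polynomial interpolation. Higher dimensions are treated in [14] and equal weights in [15]. Propositions 1 and 2 below are quantum counterparts of these inverse bounds.

Linear interferometers attain the quantum Fisher information for a single parameter [11]. Adaptive receivers have been proposed for an unknown centroid [16] and studied numerically for several sources [17]. The idea of improving fidelity by measuring again in estimated weak eigenspaces comes from adaptive tomography [19], [20]. We prove the version needed here, which has a fixed number of rounds and no logarithmic loss.

From [4] we take the reduction to finitely many modes, Newton interpolation on the union of two node lists, annihilation by node polynomials, and fixed-moment paths. In that paper the distance between signals is a norm of their moment differences. The distance (3) instead compares square roots of quadratic forms. The product bound (7), the contour of radius of order $\sqrt\ell$ in Proposition 2, and the two-scale pair in Lemma 5 deal with this difference.

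## V. Analysis

The proofs follow the chain
$$\text{node-polynomial identity}\ \Longrightarrow\ \text{inverse bounds}\ \Longrightarrow\ \text{upper risk bounds}.$$
Pairs of scenes with prescribed moments show that the inverse bounds are sharp and give the lower risk bounds.

### A. Key Lemmas

**Lemma 1 (Modes realize polynomials).** *There is a subspace $\mathcal V\subset\mathcal H$ with $K+1\le\dim\mathcal V<\infty$ such that*
$$\bigl|\,\|p\|_G-\|p\|_{G'}\bigr|\le C\|p\|\,\Delta_{\mathcal V}(G,G')$$
*for all $G,G'\in\mathcal G_K$ and all polynomials $p$ on $\mathbb R^d$ of degree at most $2K-1$.*

*Proof.* See Appendix A. ∎

Fix $G,G'\in\mathcal G_K$ and write $D=\Delta_{\mathcal V}(G,G')$. There is a unit vector $\theta$ such that
$$|\theta\cdot(a-b)|\ge c\,|a-b|\quad\text{for all atoms }a,b\text{ of }G+G'. \tag{6}$$
Indeed, if $c$ is small, a uniformly random $\theta$ violates each of these fewer than $2K^2$ inequalities with probability below $1/(2K^2)$.

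Let $\mu,\nu$ be the images of $G,G'$ under $x\mapsto\theta\cdot x$, and put $\Lambda=\mu-\nu$. They are supported in $[-1,1]$. By (6), $W_p(G,G')\le CW_p(\mu,\nu)$ for $1\le p\le\infty$.

**Lemma 2 (The finite comparison).**

*(a) For real univariate polynomials $f,g$ of degree at most $K$ with $\|f\|,\|g\|\le1$,*
$$|\Lambda(fg)|\le CD\,(\|f\|_\mu+\|g\|_\nu). \tag{7}$$

*(b) List the atoms of $\mu$ as $x_1,\dots,x_K$ and those of $\nu$ as $y_1,\dots,y_K$, in any order and with repetitions allowed. Put $P_k(x)=\prod_{i\le k}(x-x_i)$ and $Q_k(x)=\prod_{i\le k}(x-y_i)$. Away from the atoms, $S(z)=\int(z-x)^{-1}\Lambda(dx)$ satisfies*
$$S(z)=\sum_{k=0}^{K-1}\left\{\frac{\Lambda(P_kQ_k)}{P_{k+1}(z)Q_k(z)}+\frac{\Lambda(P_{k+1}Q_k)}{P_{k+1}(z)Q_{k+1}(z)}\right\}. \tag{8}$$
*Consequently,*
$$|S(z)|\le CD\,(1+|z|)\sum_{k=0}^{K-1}\frac{\|P_k\|_\mu+\|Q_k\|_\nu}{|P_{k+1}(z)Q_{k+1}(z)|}. \tag{9}$$

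*Proof.* (a) Apply Lemma 1 to polynomials in $\theta\cdot x$. It gives $D_1=CD$ such that $|\,\|h\|_\mu-\|h\|_\nu|\le D_1$ whenever $\deg h\le K$ and $\|h\|\le1$. Put $a=\|f\|_\mu$ and $b=\|g\|_\nu$. Then $\|f\|_\nu\le a+D_1$ and $\|g\|_\mu\le b+D_1$.

Suppose that $D_1\le a+b$. Write $fg=h_+^2-h_-^2$ with $h_\pm=(f\pm g)/2$. Then
$$|\Lambda h_\pm^2|\le D_1(\|h_\pm\|_\mu+\|h_\pm\|_\nu)\le D_1(a+b+D_1)\le2D_1(a+b).$$
If $D_1>a+b$, the Cauchy–Schwarz inequality gives
$$|\Lambda(fg)|\le a(b+D_1)+b(a+D_1)\le2D_1(a+b).$$

(b) For any nodes $t_1,\dots,t_{2K}$, Newton's formula reads
$$\frac1{z-x}=\sum_{j=0}^{2K-1}\frac{\prod_{i\le j}(x-t_i)}{\prod_{i\le j+1}(z-t_i)}+\frac1{z-x}\prod_{i\le2K}\frac{x-t_i}{z-t_i}.$$
Take the nodes $x_1,y_1,\dots,x_K,y_K$. The last term vanishes on the support of $\Lambda$, which proves (8). The polynomials $P_k,Q_k$ have bounded coefficients, and $\|P_{k+1}\|_\mu\le2\|P_k\|_\mu$. Hence (7) gives (9). ∎

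In (7), each factor has to be small under only one of the two measures. Each node polynomial can therefore annihilate the distant atoms of its own measure.

**Lemma 3 (Statistical conversion).**

*(a) For every compact $\mathcal X\subset\mathcal G_K$ and every $G\in\mathcal X$, the estimator (5) satisfies $\mathbb E_G\,\Delta_{\mathcal V}(\widehat G,G)^2\le C/n$.*

*(b) Let $L$ be a pseudometric and $p\in\{1,2\}$. If $\Delta(G,G')^2\le1/(8Kn)$, then every procedure satisfies*
$$\max_{H\in\{G,G'\}}\mathbb E_H\,L(\widehat G,H)^p\ge L(G,G')^p/16.$$

*Proof.* Part (a) is proved in Appendix B.

For (b), (4) shows that the fidelity of the $n$-photon states is at least $1-nK\Delta^2\ge7/8$. The total variation distance between the outcome laws is then at most $\{1-(7/8)^2\}^{1/2}<1/2$. Hence, under one of the two scenes, the error is at least $L(G,G')/2$ with probability at least $1/4$. ∎

### B. The Inverse Bounds

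**Proposition 1 (Unknown brightnesses).** *For $G,G'\in\mathcal G_K$,*
$$W_K(G,G')^K\le C\,\Delta_{\mathcal V}(G,G').$$

*Proof.* Let $|z|\le3$, and let $h>0$ be the distance from $z$ to the atoms of $\mu+\nu$. Order both lists by decreasing distance from $z$. For $i\le k<j$ we have $|x_j-x_i|\le2|z-x_i|$. Since $P_k$ vanishes at $x_1,\dots,x_k$, this gives $\|P_k\|_\mu\le2^k|P_k(z)|$. The same holds for $Q_k$ under $\nu$. The $k$th term of the sum in (9) is therefore at most $Ch^{-k-2}$, and
$$|S(z)|\le CD\,h^{-K-1}.$$

Consider a gap of length $\ell$ and midpoint $t$ between consecutive atoms of $\mu+\nu$. Integrate $S$ around the rectangle with vertices $t\pm i$ and $-2\pm i$. At $z=t+iy$ we have $h^2=\ell^2/4+y^2$, and $h\ge1$ on the other three sides. The residue theorem gives
$$|\Lambda((-\infty,t])|\le CD\,\ell^{-K}.$$

The left side is the mass that crosses this gap in the monotone coupling of $\mu$ and $\nu$. For atoms $x,y$, the quantity $|x-y|^K$ is at most $(2K)^{K-1}$ times the sum of the $K$th powers of the gaps between them. Summing over the fewer than $2K$ gaps gives $W_K(\mu,\nu)^K\le CD$. ∎

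With equal brightnesses, the mass of a region counts zeros of a polynomial. Rouché's theorem then improves the exponent.

**Proposition 2 (Equal brightnesses).** *For $G,G'\in\mathcal U_K$,*
$$W_\infty(G,G')^{(K+1)/2}\le C\,\Delta_{\mathcal V}(G,G').$$
*For $K=2$ the exponent can be replaced by $1$.*

*Proof.* List the atoms of $\mu$ and $\nu$ increasingly, with multiplicity. Put $\ell=\max_i|x_i-y_i|=W_\infty(\mu,\nu)$. We may assume $0<\ell\le2$ and, by symmetry, $y_j-x_j=\ell$ for some $j$.

*1. A half-disc with unequal counts.* The interval $(x_j,y_j)$ contains a point $t$ at distance at least $\ell/(4K)$ from all atoms. At least $j$ of the $x_i$, and fewer than $j$ of the $y_i$, lie to the left of $t$. Put $a_i=|x_i-t|$. Then $|y_i-t|\asymp a_i$ and $\ell/(4K)\le a_i\le2$.

Let $\lambda=2\sqrt\ell$, so that $\lambda>\ell$. One of the $2K+1$ numbers $R\in\{\lambda,3\lambda,\dots,(4K+1)\lambda\}$ is such that no atom has its distance from $t$ in $(R-\lambda,R+\lambda)$. Fix this $R\asymp\sqrt\ell$.

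No pair $(x_i,y_i)$ is separated by $t-R$ or by $t+R$. Hence the half-disc
$$B=\{z:|z-t|<R,\ \operatorname{Re}z<t\}$$
contains more of the $x_i$ than of the $y_i$. Let $I=\{i:a_i<R\}$ and $m=|I|$.

*2. A bound on the circle.* Relabel the pairs so that $a_1\ge\dots\ge a_K$. As in Proposition 1,
$$\|P_k\|_\mu+\|Q_k\|_\nu\le Ca_1\cdots a_k.$$
On the circle $|z-t|=R$, both $|z-x_i|$ and $|z-y_i|$ are at least $c\max\{R,a_i\}$. Thus (9) gives
$$|S(z)|\le\frac{CD}{R^2}\sum_{k=0}^{K-1}\prod_{i\le k}\frac{a_i}{\max\{R,a_i\}^2}.$$
Because $cR^2\le a_i\le2$, every factor is bounded below by a positive constant. Each partial product is therefore at most $C$ times the product over all $i\le K$. The factors with $i\notin I$ are at most $1/R$, so
$$\sigma:=\max_{|z-t|=R}|S(z)|\le CD\,R^{-K-m-2}\prod_{i\in I}a_i. \tag{10}$$

*3. Comparison of the inner node polynomials.* For $1\le k\le m$, the residue theorem gives
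$$\left|\sum_{i\in I}\Bigl(\frac{x_i-t}R\Bigr)^k-\sum_{i\in I}\Bigl(\frac{y_i-t}R\Bigr)^k\right|=\frac K{2\pi}\left|\oint_{|z-t|=R}\Bigl(\frac{z-t}R\Bigr)^kS(z)\,dz\right|\le KR\sigma.$$
Put $\omega(z)=\prod_{i\in I}(z-x_i)$ and $\widetilde\omega(z)=\prod_{i\in I}(z-y_i)$. By Newton's identities, the elementary symmetric functions of $m$ points in $[-1,1]$ are Lipschitz functions of their first $m$ power sums. Together with (10), this yields
$$|\omega(z)-\widetilde\omega(z)|\le CR^{m+1}\sigma\le CD\,R^{-K-1}\prod_{i\in I}a_i\qquad(|z-t|\le R).$$

On $\partial B$ we have $|\omega|\ge c\prod_{i\in I}a_i$. If $DR^{-K-1}$ were below a sufficiently small constant, Rouché's theorem would give $\omega$ and $\widetilde\omega$ the same number of zeros in $B$. This contradicts Step 1. Hence $D\ge cR^{K+1}\ge c\ell^{(K+1)/2}$.

*4. Two sources.* Write the atoms of $\mu$ as $a\pm b$ and those of $\nu$ as $a'\pm b'$, with $b,b'\ge0$. Applying (7) to $f=x$ and $g=1$ gives $|a-a'|\le CD$. Lemma 1 applied to $x-a$ gives $|b-\{b'^2+(a-a')^2\}^{1/2}|\le CD$. Thus $|b-b'|\le CD$. ∎

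### C. Fixed-Moment Paths

Consider scenes on the first coordinate axis, which we identify with $\mathbb R$. For $G=\sum_jw_j\delta_{\varepsilon u_j}$ with $u_1<\dots<u_K$ and positive weights, let $m_k=\sum_jw_ju_j^k$.

The map from the $q$ free parameters to $(m_1,\dots,m_q)$ is injective. For $\mathcal G_K$ this follows from Vandermonde invertibility on $2K$ points, and for $\mathcal U_K$ from Newton's identities. Its Jacobian is nonsingular by confluent and ordinary Vandermonde invertibility, respectively. The map is therefore a local diffeomorphism and is bi-Lipschitz on compact sets.

For two such scenes put
$$T(G,G')=\max_{1\le k\le q}\varepsilon^{\lceil k/2\rceil}|m_k-m_k'|.$$

**Lemma 4 (Comparison at one scale).** *Let $G,G'\in\mathcal X_\varepsilon$ lie on the axis. If $f$ is holomorphic on the unit disc with $|f|\le M$, then*
$$\bigl|\,\|f\|_G-\|f\|_{G'}\bigr|\le CM\,T(G,G').$$
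*In particular, $\Delta(G,G')\le C\,T(G,G')$.*

*Proof.* See Appendix C. ∎

Start from $u_j=j/(K+1)$ and $w_j=1/K$. The inverse function theorem gives a path $G_t\in\mathcal X_\varepsilon$, $0\le t\le t_0$, that fixes $m_1,\dots,m_{q-1}$ and increases $m_q$ by $t$. Its normalized parameters do not depend on $\varepsilon$, and its offsets stay in $(0,1)$.

Some offset has nonzero velocity at $t=0$. Otherwise the constancy of $m_0,\dots,m_{K-1}$ would force zero weight velocities too, contradicting $\dot m_q=1$. After decreasing $t_0$, we obtain
$$d_\infty(G_0,G_t)\ge c\varepsilon t,\qquad T(G_0,G_t)=\varepsilon^st. \tag{11}$$

**Lemma 5 (Least favorable pairs).** *Let $\mathcal X\in\{\mathcal G_K,\mathcal U_K\}$ and let $\ell>0$ be sufficiently small. Put $\tau=\ell^\kappa$ and $r=\ell^\beta$, with $\beta$ as in Theorem 3. There are $G,G'\in\mathcal X$, supported in $[0,r]$, such that $W_1(G,G')\ge c\ell$ and, for every $f$ holomorphic on the unit disc with $|f|\le M$,*
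$$\bigl|\,\|f\|_G-\|f\|_{G'}\bigr|\le CM\tau, \tag{12}$$
$$\bigl|\,\|f\|_G^2-\|f\|_{G'}^2\bigr|\le CM\tau r\sup_{|z|\le2r}\bigl(|f(z)|+|f'(z)|\bigr). \tag{13}$$

*Proof.* See Appendix C. ∎

### D. Closing the Risk Bounds

*Proof of Theorem 1.* Let $W$ denote $W_K$ on $\mathcal G_K$ and $W_\infty$ on $\mathcal U_K$. Propositions 1 and 2 and Lemma 3(a) give $\mathbb E_GW(\widehat G,G)^{2\kappa}\le C/n$. Jensen's inequality gives the upper bounds.

Applying (12) to the functions $f_e$ shows that the pair of Lemma 5 has $\Delta(G,G')\le C\ell^\kappa$. Take $\ell=c\,n^{-1/(2\kappa)}$ with $c$ small, and apply Lemma 3(b) with $L=W_1$. ∎

*Proof of Theorem 2.* Let $G,G'\in\mathcal X_\varepsilon$ and project them as in (6). Apply (7) to $x^{\lceil k/2\rceil}$ and $x^{\lfloor k/2\rfloor}$. For $k\le q$, the normalized moments of the projections satisfy
$$\varepsilon^k|m_k-m_k'|\le CD\,\varepsilon^{\lfloor k/2\rfloor}.$$
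Hence $|m_k-m_k'|\le CD\varepsilon^{-s}$. By (6), the projected offsets and weights lie in a fixed compact set of separated configurations. The bi-Lipschitz property and (6) give $d_\infty(G,G')\le CD\varepsilon^{1-s}$. Also $d_\infty\le2\varepsilon$. Lemma 3(a) now gives the upper bound.

For the lower bound, take $t=c\min\{1,n^{-1/2}\varepsilon^{-s}\}$ in (11), and apply Lemma 4 and Lemma 3(b) with $L=d_\infty$ and $p=2$. ∎

## VI. Extension to Thermal Light

The model (1) describes weak sources. For thermal sources, the observer receives $N$ independent temporal modes with mean photon number $\bar n$ each. Each is a mixture of coherent states with amplitude $\sqrt{\bar n}\,A_Gz$, where
$$A_Gz=\sum_j\sqrt{w_j}\,z_j\psi_{x_j},\qquad z\sim\mathcal{CN}(0,I_K).$$

**Proposition 3.** *Put $n=N\bar n\ge1$. The lower bounds of Theorems 1 and 2 hold for every $\bar n>0$. The upper bounds hold uniformly for $0<\bar n\le1$.*

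*Proof.* Write $F=F(\rho_G,\rho_{G'})$. By Uhlmann's theorem [21], there is a unitary $U$ with $\|A_G-A_{G'}U\|_{\rm HS}^2=2(1-F)$. The vector $Uz$ has the law of $z$. Coherent states with amplitudes $\alpha,\alpha'$ have fidelity $e^{-\|\alpha-\alpha'\|^2/2}$. By joint concavity of the fidelity [21], one temporal mode has fidelity at least
$$\mathbb E\exp\{-\bar n\|(A_G-A_{G'}U)z\|^2/2\}\ge1-\bar n(1-F).$$
By (4), the fidelity of all $N$ modes is at least $1-nK\Delta^2$. This is the only property used in Lemma 3(b).

For the upper bounds we may assume $N\ge Q$. Assign $m=\lfloor N/Q\rfloor$ temporal modes to each probe $e$, and let $\widehat p_e$ be the number of photons counted in $e$ divided by $m\bar n$. With $p=\|f_e\|_G^2$, each count is geometric with mean $\bar np$ and variance at most $2\bar np$. Hence $\mathbb E(\sqrt{\widehat p_e}-\sqrt p)^2\le2/(m\bar n)\le C/n$. This is the only probabilistic input to Appendix B. ∎

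## VII. Discussion

We have determined the order of the quantum limit for locating any fixed number of incoherent sources. The same receiver attains it for unknown and for equal brightnesses, and only the class in the final fit changes.

Several questions remain. Our constants are not optimized, and their growth with $K$ is not determined. Theorem 3 is only a lower bound: we do not determine the optimal nonadaptive rate or the least number of rounds. The results also assume ideal mode projections. Crosstalk changes the resolution scale already for two sources [25], and its effect for $K$ sources is not treated here.

## Appendix A. Proof of Lemma 1

Put $N=2K-1$, and let $\mathcal P$ be the space of complex polynomials on $\mathbb R^d$ of degree at most $N$.

*Approximation.* Suppose that a continuous functional $\Phi$ on $C^N(\Omega)$ annihilates every $f_e$. The function $\varphi(\xi)=\Phi(e^{i\xi\cdot x})$ is entire and grows at most polynomially on $\mathbb R^d$. By (2), $\overline{\widehat\psi}\varphi=0$ almost everywhere. Thus $\varphi$ vanishes on a set of positive measure, and so $\varphi\equiv0$. Differentiating at $\xi=0$ shows that $\Phi$ annihilates $\mathcal P$.

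By the Hahn–Banach theorem, every monomial is a $C^N(\Omega)$ limit of functions $f_e$. For each $\gamma>0$ there is therefore a linear map $E:\mathcal P\to\mathcal H$ with
$$\|f_{Ep}-p\|_{C^N(\Omega)}\le\gamma\|p\|.$$

*Interpolation.* Let $a_0,\dots,a_N$ list the atoms of $G+G'$, with repetitions if needed. We use the Kergin interpolant in Micchelli's form [23]:
$$\mathcal If(x)=\sum_{k=0}^N\int_{\Sigma_k}D^kf\Bigl(\sum_{i=0}^k\lambda_ia_i\Bigr)[x-a_0,\dots,x-a_{k-1}]\,d\lambda.$$
Here $\Sigma_k$ is the standard simplex, with volume $1/k!$. The polynomial $\mathcal If\in\mathcal P$ agrees with $f$ at every $a_i$. The formula shows that $\|\mathcal If\|\le C_0\|f\|_{C^N(\Omega)}$, with $C_0$ independent of the points.

Fix $\gamma=1/(2C_0)$, and let $\mathcal V$ be a finite-dimensional space that contains $E\mathcal P$ and has dimension at least $K+1$. The operator
$$h\mapsto h+\mathcal I(f_{Eh}-h)$$
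on $\mathcal P$ is within $1/2$ of the identity. Hence every $p\in\mathcal P$ is the image of some $h$ with $\|h\|\le2\|p\|$. The mode $e=Eh$ satisfies $f_e=p$ at all atoms and $\|e\|\le C\|p\|$. The claim follows from (3). ∎

## Appendix B. Proof of Lemma 3(a)

We use the following elementary implication for $a,b,\gamma\ge0$:
$$|a^2-b^2|\le\gamma(a+\gamma)\quad\Longrightarrow\quad|a-b|\le2\gamma. \tag{14}$$
It is immediate if $a+b\le\gamma$, and follows on dividing by $a+b$ otherwise.

The claim is trivial for $n<Q$, so let $m=\lfloor n/Q\rfloor\ge1$. Write $N(e)=\|f_e\|_G$, and let $\eta$ be the largest value of $|\sqrt{\widehat p_e}-N(e)|$ over all probes. Given the earlier rounds, $m\widehat p_e$ is binomial with success probability $p=N(e)^2$. For $p>0$,
$$\mathbb E(\sqrt{\widehat p_e}-\sqrt p)^2\le\mathbb E(\widehat p_e-p)^2/p\le1/m,$$
and the error vanishes for $p=0$. Thus $\mathbb E\eta^2\le Q/m\le C/n$. It remains to prove the deterministic bound $\Delta_{\mathcal V}(\widehat G,G)\le C\eta$.

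*Errors in each round.* Let $A_k$ and $A_k'$ be the compressions of $\rho_G$ and $\rho_{\widehat G}$ to $\mathcal V_k$. Put $\sigma_k=\|A_k\|^{1/2}$ and $\gamma_k=\eta(\sigma_k+\eta)$. The sequence $\sigma_k$ is nonincreasing.

Since $G$ is a candidate in (5), we have $|\,\|f_e\|_{\widehat G}-N(e)|\le2\eta$ at every probe. Squaring and polarizing give
$$\|\widehat A_k-A_k\|+\|A_k'-A_k\|\le C\gamma_k. \tag{15}$$
The largest eigenvalue of $\widehat A_k$ is therefore $\sigma_k^2+O(\gamma_k)$, and
$$\|A_kv_k-\sigma_k^2v_k\|\le C\gamma_k. \tag{16}$$

*A lower bound on $N$.* For a unit vector $e\in\mathcal V$, let $e_k$ be its projection on $\mathcal V_k$, and write $e_k=\alpha_kv_k+e_{k+1}$. Put
$$X^2=\sum_{k\le K+1}\sigma_k^2|\alpha_k|^2.$$
Then $\sum_k\gamma_k|\alpha_k|\le C\eta(X+\eta)$. By (16),
$$N(e_k)^2-N(e_{k+1})^2=\sigma_k^2|\alpha_k|^2+O(\gamma_k|\alpha_k|).$$
Summing over $k\le K+1$ gives $N(e)^2\ge X^2-C\eta(X+\eta)$. Hence
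$$X\le C\{N(e)+\eta\}. \tag{17}$$
The state $\rho_G$ has rank at most $K$, so some unit vector in the span of $v_1,\dots,v_{K+1}$ has $N(e)=0$. For this vector, (17) gives $\sigma_{K+1}\le C\eta$.

*Comparison with the fit.* For any unit $e\in\mathcal V$, put $B_k=\langle e_k,(\rho_{\widehat G}-\rho_G)e_k\rangle$. By (15),
$$|B_k-B_{k+1}|\le C\gamma_k|\alpha_k|\quad(k\le K),\qquad|B_{K+1}|\le C\gamma_{K+1}\le C\eta^2.$$
Summing and using (17), we get $|B_1|\le C\eta\{N(e)+\eta\}$. By (14), $|\,\|f_e\|_{\widehat G}-N(e)|\le C\eta$. ∎

## Appendix C. Proofs of Lemmas 4 and 5

We use two elementary bounds. First, suppose that the derivatives of $g$ through order $j$ are at most $CM$ on a real interval $J$. Leibniz's rule gives
$$\sup_J\bigl|(|g|^2)^{(j)}\bigr|\le CM\max_{i\le j/2}\sup_J|g^{(i)}|. \tag{18}$$
Second, suppose that $J$ has length $h$ and contains points $t_1,\dots,t_s$ at mutual distances at least $ch$. Taylor's formula and Vandermonde inversion give
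$$\max_{i\le s}h^i\sup_J|g^{(i)}|\le C\Bigl\{\max_l|g(t_l)|+h^s\sup_J|g^{(s)}|\Bigr\}. \tag{19}$$
By Cauchy's estimates, all derivatives of $f$ used below are at most $CM$ on $[-1/2,1/2]$.

### Proof of Lemma 4

Let $t$ be the distance between the normalized parameter vectors of $G$ and $G'$. The bi-Lipschitz property gives $t\varepsilon^s\le CT$. Put $J=[-\varepsilon,\varepsilon]$ and $Y=\|f\|_G+M\varepsilon^s$. Since $1\le s\le K$ and the weights are bounded below, (19) gives
$$\varepsilon^i\sup_J|f^{(i)}|\le CY\qquad(i\le s).$$

Suppose first that $\|f\|_G\le M\varepsilon^s$. The vector $(\sqrt{w_j}f(\varepsilon u_j))_j$ has norm $\|f\|_G$. It changes by at most $CtY\le CMT$ when $G$ is replaced by $G'$, which proves the claim in this case.

Otherwise $Y\le2\|f\|_G$. Put $p=|f|^2$. By (18), $\sup_J|p^{(k)}|\le CMY\varepsilon^{-\lfloor k/2\rfloor}$ for $k\le q$. Expand $p$ at $0$ through degree $q-1$. The remainder, and $\varepsilon$ times its derivative, are at most $C\varepsilon^q\sup_J|p^{(q)}|$. Therefore
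$$|(G-G')p|\le CMY\Bigl\{\sum_{k=1}^{q-1}\varepsilon^{\lceil k/2\rceil}|m_k-m_k'|+t\varepsilon^s\Bigr\}\le CMT\|f\|_G.$$
Divide by $\|f\|_G+\|f\|_{G'}$. ∎

### Proof of Lemma 5

Write $Z=\sup_{|z|\le2r}(|f|+|f'|)$, and take $\ell$ small enough that $r\le1/4$.

*1. The classes with $\beta=1$.* Here $\kappa=s$ and $r=\ell$. Take $G=G_0$ and $G'=G_{t_0}$ from (11), with $\varepsilon=\ell$. By scaling, $W_1(G,G')=c\ell$. Lemma 4 gives (12).

The measure $G-G'$ annihilates polynomials of degree below $q$, and $q\ge2$. Cauchy's estimates for $f'$ give $\sup_{[0,\ell]}|f^{(i)}|\le C\ell^{1-i}Z$ for $i\ge1$. Taylor's formula and (18) then yield
$$\bigl|(G-G')|f|^2\bigr|\le C\ell^qM\ell^{1-\lfloor q/2\rfloor}Z=CM\tau rZ,$$
which is (13).

*2. The pair for $\mathcal U_K$ with $K=2s\ge4$.* Now $\ell=r^2$ and $\tau=r^{K+1}$. Put $u_i=i/K$ for $1\le i\le K-1$. The first $K-1$ power sums are local coordinates near $u$. For a fixed small $\eta>0$ and every $r\le1/4$, there is therefore an ordered vector $u'\in(0,1)^{K-1}$ with
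$$\sum_i\bigl\{(u_i')^j-u_i^j\bigr\}=\begin{cases}0,&j<K-3,\\ \eta r^2,&j=K-3,\\ 2\eta r,&j=K-2,\\ \eta,&j=K-1.\end{cases}$$
Let $\mathcal L_0=\sum_i(\delta_{r^2u_i'}-\delta_{r^2u_i})$ and $b_j=\mathcal L_0x^j$. Then $b_j=0$ for $j<K-3$, and
$$b_{K-3}=\eta r^{2K-4},\quad b_{K-2}=2\eta r^{2K-3},\quad b_{K-1}=\eta r^{2K-2},\quad b_K=O(r^{2K}). \tag{20}$$
In particular, $|b_j|\le Cr^{K+j-1}$ for $j\le K$. Define
$$G=\frac1K\Bigl(\delta_r+\sum_i\delta_{r^2u_i}\Bigr),\qquad G'=\frac1K\Bigl(\delta_{r-b_1}+\sum_i\delta_{r^2u_i'}\Bigr),\qquad\mathcal L=K(G'-G).$$
The last power sums of $u$ and $u'$ differ by $\eta$, so $|u-u'|\ge c$. The monotone coupling gives $W_1(G,G')\ge cr^2=c\ell$.

Write $f(z)=f(r)+(z-r)g(z)$, where $g(z)=\int_0^1f'(r+t(z-r))\,dt$. The derivatives of $g$ are at most $CM$ on $[0,r]$, and $|g|\le Z$ for $|z|\le2r$. Since $\mathcal L1=0$,
$$\mathcal L|f|^2=2\operatorname{Re}\bigl\{\overline{f(r)}\,\mathcal Lf\bigr\}+\mathcal L_0\bigl((x-r)^2|g|^2\bigr)+b_1^2|g(r-b_1)|^2. \tag{21}$$

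*3. The first term of (21).* We have $\mathcal Lx=0$. By (20), $b_2=2rb_1$; both sides vanish when $K\ge6$. Hence $\mathcal Lx^2=b_1^2=O(r^{2K})$.

Let $\widetilde f$ be $f$ minus its quadratic Taylor polynomial at $0$. Then
$$|\mathcal L\widetilde f|\le CM\Bigl\{\sum_{j=3}^{K-1}|b_j|+r^{2K}+r^2|b_1|\Bigr\}\le CMr^{K+2}.$$
The first term of (21) is therefore at most $CM\tau r|f(r)|$ in modulus.

*4. The second term of (21).* For $0\le j\le K-2$, put
$$\lambda_j=\mathcal L_0\bigl((x-r)^2x^j\bigr)=r^2b_j-2rb_{j+1}+b_{j+2}.$$
Always $|\lambda_j|\le Cr^{K+j+1}$. The coefficients in (20) were chosen so that $\lambda_j=0$ for even $j\le K-4$ and $\lambda_{K-2}=b_K=O(r^{2K})$. For both parities of $j$, this gives
$$|\lambda_j|\le C\tau\,r^{1+2\lfloor j/2\rfloor}.$$

Put $J=[0,r^2]$ and $\Gamma=\max_{i<s}r^{1+2i}\sup_J|g^{(i)}|$. By (18),
$$\sup_J\bigl|(|g|^2)^{(j)}\bigr|\le CM\Gamma\,r^{-1-2\lfloor j/2\rfloor}\qquad(j\le K-1).$$
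Expand $|g|^2$ at $0$ through degree $K-2$. Each term contributes at most $CM\tau\Gamma$. The remainder contributes at most $Cr^{2K}M\Gamma r^{-(K-1)}=CM\tau\Gamma$. Thus the second term of (21) is at most $CM\tau\Gamma$ in modulus.

*5. Proof of (12).* At the $K-1\ge s$ inner atoms of $G$, the definition of $g$ gives $r|g(r^2u_i)|\le C\|f\|_G$. By (19),
$$\Gamma\le C(\|f\|_G+Mr^{2s+1})=C(\|f\|_G+M\tau).$$
Also $|g(r-b_1)|\le|g(0)|+CMr$ and $|g(0)|\le\min\{CM,\Gamma/r\}$. The third term of (21) is therefore at most
$$Cr^{2K}(M\Gamma/r+M^2r^2)\le CM\tau(\Gamma+M\tau).$$
Altogether $|\mathcal L|f|^2|\le CM\tau(\|f\|_G+M\tau)$, and (14) gives (12).

*6. Proof of (13).* Cauchy's estimates for $g$ on $|z|\le2r$ give $\Gamma\le CrZ$. The third term of (21) is at most $Cr^{2K}MZ$. Each of the three terms is thus at most $CM\tau rZ$. ∎

## Appendix D. Proof of Theorem 3

Let $G,G'$ be the pair of Lemma 5. Let $G^a,G'^a$ be their translates along the axis by $a\in[-1/2,1/2]$. The idea is that a fixed mode distinguishes them well only when $a$ is near a zero of its amplitude.

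*1. One mode.* Let $f\not\equiv0$ be an entire function of one variable. Put
$$M=\max_{|z|\le2}|f|,\qquad B_f=\max_{|z|\le18}|f|,\qquad L=2+\log(B_f/M).$$
We use Landau's lemma [24, Section 3.9, Lemma α]. If $f$ is holomorphic and $|f(z)/f(z_0)|<e^L$ on $|z-z_0|\le R$, with $L>1$, then
$$\Bigl|\frac{f'(z)}{f(z)}-\sum_{\zeta\in\mathcal Z}\frac1{z-\zeta}\Bigr|\le\frac{CL}R\qquad(|z-z_0|\le R/4).$$
Here $\mathcal Z$ lists the zeros in $|z-z_0|\le R/2$ with multiplicity.

Take $R=16$ and a point $|z_0|\le2$ with $|f(z_0)|=M$. Jensen's formula gives $|\mathcal Z|\le L/\log2$. Put $h(a)=\min\{1,\operatorname{dist}(a,\mathcal Z)\}$.

If $h(a)\ge2Lr$, then $|f'/f|\le CL/h(a)$ on the disc $|z-a|\le2r$. On that disc it follows that $|f(z)|\asymp|f(a)|$ and $|f|+|f'|\le CL|f(a)|/h(a)$. In this case divide (13) by $\|f\|_{G^a}+\|f\|_{G'^a}\ge c|f(a)|$. If $h(a)<2Lr$, use (12). In both cases,
$$\bigl|\,\|f\|_{G^a}-\|f\|_{G'^a}\bigr|\le CM\tau\min\{1,Lr/h(a)\}.$$
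The integral of the squared minimum over $a$ is at most $L^2r^2+4|\mathcal Z|Lr\le CL^2r$. Since $ML\le2B_f$,
$$\int_{-1/2}^{1/2}\bigl(\|f\|_{G^a}-\|f\|_{G'^a}\bigr)^2da\le C\tau^2rB_f^2. \tag{22}$$
This also holds for $f\equiv0$.

*2. One photon.* Let $(E_j)$ be a finite POVM and $(\phi_k)$ an orthonormal basis of $\mathcal H$. The vectors $e=E_j^{1/2}\phi_k$ define a refinement with $\sum_e|e\rangle\langle e|=I$. Restrict each $f_e$ to the complexified first axis. By (2),
$$\sum_e|f_e(z)|^2=\int|\widehat\psi(\xi)|^2e^{-2\xi_1\operatorname{Im}z}\,d\xi\le C\qquad(|z|\le19).$$
The mean-value inequality bounds $B_{f_e}^2$ by the area integral of $|f_e|^2$ over $|z|\le19$. Hence $\sum_eB_{f_e}^2\le C$.

Let $H^2(a)=\int(\sqrt{dP}-\sqrt{dP'})^2$ for the outcome laws $P,P'$ under $G^a,G'^a$. Refinement cannot decrease $H^2$. Summing (22) over $e$ gives
$$\int_{-1/2}^{1/2}H^2(a)\,da\le C\tau^2r. \tag{23}$$
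For a general POVM, $H^2(a)$ is the increasing limit of its values on a nested generating sequence of finite partitions. Monotone convergence extends (23) to this case.

*3. All photons.* Given the choice of the POVMs, the outcomes of a nonadaptive procedure are independent. The squared Hellinger distance is subadditive over products. Averaging (23) over any random choice, we find an $a$ for which the full outcome laws have squared Hellinger distance at most
$$Cn\tau^2r=Cn\ell^{2\kappa+\beta}.$$
For $\ell=c\,n^{-1/(2\kappa+\beta)}$ with $c$ small, their total variation distance is at most $1/2$. The two-point argument of Lemma 3(b) gives risk at least $W_1(G,G')/16\ge c\ell$. ∎
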